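# String point-invertible manifolds, homotopy derivations and formality

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $L$ be a closed connected manifold of dimension $n\ge 1$, oriented over a field $K$ of characteristic $p\ge 0$. The homology of the free loop space $\mathcal LL$ carries the Chas–Sullivan bracket [CS]. Let $c:L\to\mathcal LL$ be the inclusion of constant loops and $e:\mathcal LL\to L$ the evaluation at the base point. Each homogeneous class $b\in H_*(\mathcal LL)$ defines an operator
$$P_b:\ H_*(L)\to H_*(L),\qquad x\mapsto e_*\{c_*x,\,b\}.$$
Following Shelukhin [Sh], one calls $L$ *string point-invertible* over $K$ if
$$[L]=P_{b_N}\cdots P_{b_1}[\mathrm{pt}]$$
for some $b_1,\dots,b_N$. The notion owes its interest to the following result, which establishes a conjecture of Viterbo for these manifolds.

**Theorem** ([Sh]). *If $L$ is string point-invertible over $K$, then the spectral norm over $K$ is bounded on the closed exact Lagrangian submanifolds of the unit codisc bundle of $L$.*

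The examples in [Sh] come from computations of the bracket on particular manifolds, such as those of Menichi [M1] and Hepworth [He]. They include odd spheres, compact Lie groups in characteristic zero, and products of these. This leaves the problem of deciding which manifolds are string point-invertible. We know of no previous classification. In this paper we solve the problem for simply connected manifolds over every field, and for all manifolds in characteristic zero.

To state the answer, call a graded commutative $K$-algebra *elementary* if it is a tensor product of finitely many algebras of the following two kinds, with $|x|>0$:

- $K[x]/(x^2)$, where $|x|$ is odd;
- $K[x]/(x^p)$, where $|x|$ is even and $p>0$.

A DG algebra is *formal* if it is $A_\infty$-quasi-isomorphic to its cohomology algebra. Only the associative structure enters this definition.

**Theorem 1.** *If $L$ is string point-invertible over $K$, then $H^*(L;K)$ is elementary and the cochain algebra $C^*(L;K)$ is formal. If $L$ is simply connected, the converse holds.*

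In positive characteristic the formality condition cannot be omitted (see Section 5.1). In characteristic zero we can also determine the role of the fundamental group. Write $\widetilde L$ for the universal cover.

**Theorem 2.** *Let $p=0$. Then $L$ is string point-invertible over $K$ if and only if the following three conditions hold.*

(i) *$H^*(L;\mathbb Q)$ is an exterior algebra on generators of odd degree.*

(ii) *$\pi_1(L)$ has a subgroup $\mathbb Z^k$ of finite index, where $k=b_1(L)$.*

(iii) *The map $H^*(L;\mathbb Q)\to H^*(\widetilde L;\mathbb Q)$ is surjective.*

In particular, a simply connected manifold is string point-invertible over $\mathbb Q$ exactly when it has the rational homotopy type of a product of odd spheres. The closest earlier result known to us is due to Félix, Thomas and Vigué-Poirrier [FTV]. They characterize this same class of simply connected manifolds by the surjectivity of the intersection morphism $H_{*+n}(\mathcal LL;\mathbb Q)\to H_*(\Omega L;\mathbb Q)$.

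Our proof does not compute the bracket. Under Poincaré duality the operators $P_b$ become derivations of the cohomology ring, and we lift them to homotopy derivations of the cochain algebra. Point-invertibility implies that these derivations preserve no nonzero proper graded ideal. As in the work of Harper [Ha] and Block [Bl] on differentiably simple rings, this forces the cohomology to be elementary. It also kills each obstruction to formality, because the coefficients of the obstruction generate a stable proper ideal.

Section 2 collects the facts from string topology that we need. In Section 3 we prove a formality theorem for DG algebras and deduce Theorem 1. Section 4 treats covering spaces and contains the proof of Theorem 2. In Section 5 we determine the simply connected compact Lie groups that are point-invertible over a given field, and we describe the case that remains open.

## 2. The loop bracket and derivations of cohomology

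In this section we rewrite the definition in terms of the ordinary cohomology of $\mathcal LL$.

### 2.1. Notation

Coefficients are in $K$ unless indicated otherwise. We put $H=H^*(L)$ and let $\varepsilon:H\to K$ be the augmentation, with kernel $\mathfrak m$. We write $\int$ for evaluation on $[L]$, and $\omega\in H^n$ for the class with $\int\omega=1$.

Elements and derivations are homogeneous, and ideals are graded. The symbol $\pm$ denotes a sign that depends only on degrees. Such signs affect neither the stability of an ideal nor the vanishing of a composite of operators on a homogeneous element.

Rotation of loops defines an operator $\Delta$ of degree $1$ on $H_*(\mathcal LL)$ and a derivation $\Delta$ of degree $-1$ on $H^*(\mathcal LL)$. We regard $H^*(\mathcal LL)$ as an $H$-module through $e^*$ and set
$$\delta=\Delta e^*:\ H\to H^{*-1}(\mathcal LL).$$
Then $c^*\delta=0$, and the restriction of $\delta\alpha$ to the based loop space is, up to sign, the cohomology suspension of $\alpha$.

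The loop product $\bullet$ and the operator $\Delta$ make $H_{*+n}(\mathcal LL)$ a Batalin–Vilkovisky algebra, whose bracket is the one used above. The maps $c_*$ and $e_*$ are multiplicative when $H_*(L)$ carries the intersection product. We need the following result of Tamanoi.

**Proposition 1** ([T]). *For $\alpha\in H$ and $b\in H_*(\mathcal LL)$,*
$$\{c_*(\alpha\cap[L]),\,b\}=\pm\,\delta\alpha\cap b .$$
*Moreover, the cap product with $\delta\alpha$ is a derivation of the loop product.*

The formula follows from $c_*(\alpha\cap[L])\bullet b=\pm e^*\alpha\cap b$ by applying $\Delta$ and using $\Delta c_*=0$. In particular, it is valid over any field over which $L$ is oriented.

### 2.2. The derivations $D_b$

For $b\in H_*(\mathcal LL)$, define $D_b:H\to H$ by
$$\int D_b(\alpha)\,\beta=\langle\,\delta\alpha\cdot e^*\beta,\ b\,\rangle,\qquad \alpha,\beta\in H. \tag{1}$$
Since $\delta$ is a derivation, so is $D_b$. We have $\gamma D_b=\pm D_{e^*\gamma\cap b}$, with a sign that does not depend on the argument. Hence the $D_b$ span an $H$-submodule
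$$\mathfrak d(L)\subset\operatorname{Der}(H).$$
Proposition 1 gives $P_b(\alpha\cap[L])=\pm D_b(\alpha)\cap[L]$. Thus $L$ is string point-invertible if and only if
$$D_{b_N}\cdots D_{b_1}(\omega)=1\quad\text{for some } b_1,\dots,b_N. \tag{2}$$

Given a set $\mathfrak s$ of derivations, we say that $H$ is *$\mathfrak s$-simple* if its only $\mathfrak s$-stable ideals are $0$ and $H$.

**Lemma 1.** (a) *If $L$ is string point-invertible, then $H$ is $\mathfrak d(L)$-simple.*

(b) *Suppose that $H$ is elementary, with generators $x_1,\dots,x_r$. If $\delta x_1,\dots,\delta x_r$ are linearly independent over $H$, then $L$ is string point-invertible.*

*Proof.* (a) By Poincaré duality every nonzero ideal contains $\omega$. If the ideal is stable, it contains $1$ by (2).

(b) Write $H=\bigotimes_i K[x_i]/(x_i^{q_i})$. The module $\operatorname{Der}(H)$ is free on the partial derivatives $\partial_i$. By (1), the map $b\mapsto(D_bx_i)_i\in H^r$ has transpose $(\beta_i)_i\mapsto\sum_i\delta x_i\cdot e^*\beta_i$. The transpose is injective, so $\mathfrak d(L)=\operatorname{Der}(H)$. Now $\omega$ is a nonzero multiple of $\prod_i x_i^{q_i-1}$, and $(q_i-1)!\ne0$ in $K$. Therefore
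$$\partial_1^{q_1-1}\cdots\partial_r^{q_r-1}(\omega)\in K^\times. \tag{3}$$
This gives (2) after rescaling. ∎

## 3. Homotopy derivations and formality

### 3.1. Definitions

Let $A$ be a DG algebra and $M$ a DG bimodule. Inside the Hochschild cochain complex $C^*(A,M)$, consider the subcomplex
$$F^1C^*(A,M)=\prod_{q\ge1}\operatorname{Hom}(A[1]^{\otimes q},M).$$
The component with $q=1$ of a cocycle in this subcomplex induces a derivation $H^*(A)\to H^*(M)$, which we call the *symbol* of the cocycle. For $M=A$, these cocycles are the closed coderivations of the bar construction, and we call them *homotopy derivations*. Their symbols span a subspace
$$\mathfrak h(A)\subset\operatorname{Der}(H^*(A)).$$

The definitions apply equally to $A_\infty$-algebras. A quasi-isomorphism of algebras or bimodules induces quasi-isomorphisms on the graded pieces of the complete filtration by $q$. It therefore identifies the cohomology groups of $F^1C^*$, compatibly with symbols. In particular, $\mathfrak h(A)$ can be computed in any minimal model of $A$. If $A$ is formal, then $\mathfrak h(A)=\operatorname{Der}(H^*(A))$.

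### 3.2. The formality theorem

The main result of this section is purely algebraic. Like Sullivan's criterion by lifting of grading automorphisms [Su], it deduces formality from symmetries of the cohomology that lift to cochains.

**Theorem 3.** *Let $A$ be a DG algebra over $K$ whose cohomology $H$ is finite-dimensional, connected and graded commutative. If $H$ is $\mathfrak h(A)$-simple, then $H$ is elementary and $A$ is formal.*

The first assertion is a graded form of the theorem of Harper and Block [Ha, Bl]. We include a proof.

**Lemma 2.** *A finite-dimensional connected graded commutative algebra $H$ that is $\operatorname{Der}(H)$-simple is elementary.*

*Proof.* We use induction on $\dim H$. If $H\neq K$, then $\mathfrak m$ is not stable. Hence there are a derivation $D$ and an element $x\in\mathfrak m$ with $Dx=1$. We first arrange that $x^q=0$ and $D^q=0$, where $q=2$ or $q=p$.

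Suppose that $|x|$ is odd and $p\ne2$. Then $x^2=0$, and $D^2$ is an even derivation killing $x$. Put $D'=D-xD^2$. The operator identity $D\circ x+x\circ D=1$ gives $(D')^2=0$, and $D'x=1$. In this case take $q=2$.

Otherwise $|x|$ is even or $p=2$. The characteristic cannot be zero: if $j$ is minimal with $x^j=0$, then $jx^{j-1}=D(x^j)=0$. Every derivation kills $x^p$, so the ideal $(x^p)$ is stable and $x^p=0$. The derivation $E=D^p$ commutes with $D$ and with multiplication by $x$. Put $D'=D+x^{p-1}E$. Jacobson's formula gives
$$(D')^p=E+x^{p(p-1)}E^p+(p-1)!\,E=0,$$
and $D'x=1$. In this case take $q=p$.

Replace $D$ by $D'$ and let $H_0=\ker D$. If $D^{j+1}h=0$ with $j<q$, then $h-x^jD^j(h)/j!$ is killed by $D^j$. It follows that $H=\sum_{j<q}x^jH_0$, and applying powers of $D$ shows that the sum is direct. Thus
$$H\cong K[x]/(x^q)\otimes H_0 .$$
A derivation of $H$ restricts on $H_0$ to $\sum_jx^jE_j$, with $E_j\in\operatorname{Der}(H_0)$. So if $I\subset H_0$ is a $\operatorname{Der}(H_0)$-stable ideal, then $HI$ is $\operatorname{Der}(H)$-stable. Hence $H_0$ is $\operatorname{Der}(H_0)$-simple, and the induction applies. ∎

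The Hochschild cohomology $HH^k(H,H)$ is a graded $H$-module. A derivation $D$ acts on it by $\mathcal L_D=[D,-]$, and
$$\mathcal L_D(h\mu)=D(h)\mu+(-1)^{|D||h|}h\,\mathcal L_D\mu. \tag{4}$$

**Lemma 3.** *Let $H$ be elementary and $\mathfrak s$-simple. Let $\mu\in HH^k(H,H)$ have internal degree $2-k$. If $\mathcal L_D\mu=0$ for all $D\in\mathfrak s$, then $\mu=0$.*

*Proof.* The elements $z_i=1\otimes x_i-x_i\otimes1$ satisfy $z_i^{q_i}=0$. Over its first factor, the algebra $H\otimes H$ is therefore $H\otimes H_z$, where $H_z\cong H$ is generated by the $z_i$. The multiplication map sends each $z_i$ to zero. Consequently
$$HH^k(H,H)\cong H\otimes\operatorname{Ext}^k_{H}(K,K)$$
as graded $H$-modules. In particular, this module is free. Since $H$ is connected, $\operatorname{Ext}^k_H(K,K)$ lies in internal degrees $\le-k$. The coordinates of $\mu$ in a homogeneous basis thus have degree at least $2$.

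These coordinates generate the ideal
$$I=\{\xi(\mu):\ \xi\in\operatorname{Hom}_H(HH^k(H,H),H)\}\subset\mathfrak m .$$
For $D\in\mathfrak s$ and $\xi$ as above, (4) shows that $\xi'=D\xi-(-1)^{|D||\xi|}\xi\mathcal L_D$ is again $H$-linear. Since $\mathcal L_D\mu=0$, we get $D(\xi(\mu))=\xi'(\mu)\in I$. Hence $I$ is stable, so $I=0$ and $\mu=0$. ∎

*Proof of Theorem 3.* The algebra $H$ is elementary by Lemma 2. For formality we use Kadeishvili's obstruction theory [K]. Choose a minimal model $(H,m_2,m_3,\dots)$ of $A$. Let $k\ge3$ and suppose that $m_j=0$ for $2<j<k$. Then $m_k$ is a Hochschild cocycle of internal degree $2-k$.

Any $D\in\mathfrak h(A)$ is the first component of a homotopy derivation $(D,D_2,D_3,\dots)$ of this model. The part of the cocycle equation with $k$ inputs is
$$[m_2,D_{k-1}]+[m_k,D]=0 .$$
So $\mathcal L_D$ kills the class of $m_k$. By Lemma 3, $m_k$ is the coboundary of a cochain $f$ with $k-1$ inputs.

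Transport the structure along the $A_\infty$-isomorphism whose only nonzero components are $\mathrm{id}$ and $\pm f$. This removes $m_k$ and leaves the lower operations unchanged. Repeat for $k+1,k+2,\dots$. The composite of these isomorphisms stabilizes in each arity, so it defines an isomorphism of the minimal model with $(H,m_2)$. ∎

### 3.3. From loop homology to homotopy derivations

From now on $A=C^*(L)$. Let $C_*(A)=\bigoplus_{q\ge0}A\otimes A[1]^{\otimes q}$ be the Hochschild chain complex. Its dual is $C^*(A,A^\vee)$. Jones [J] constructs a chain map
$$J:\ C_*(A)\to C^*(\mathcal LL),$$
and proves that it is a quasi-isomorphism when $L$ is simply connected.

We recall the form of this map. It begins with a filtered map to the total complex of the $C^*(L^{q+1})$, whose leading term is the cross product. It then pulls back along
$$\Delta^q\times\mathcal LL\to L^{q+1},\qquad (t,\gamma)\mapsto(\gamma(0),\gamma(t_1),\dots,\gamma(t_q)),$$
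and integrates over the simplex. For $q=0$ this gives $e^*$.

For cocycles $\alpha,\beta\in A$, the graded commutator is exact, so there is a Hochschild cycle of the form $\beta[\alpha]+a$ with $a\in A$. Taking $q=1$ in the description above, we obtain in cohomology
$$J(\beta[\alpha]+a)\equiv\pm\,\delta\alpha\cdot e^*\beta\pmod{e^*H}. \tag{5}$$

**Proposition 2.** *Every $D_b$ agrees, up to a sign in each degree, with an element of $\mathfrak h(A)$. If $L$ is simply connected, then every homogeneous element of $\mathfrak h(A)$ arises in this way.*

*Proof.* We first identify $A$ with its shifted dual, as in [FTV, M2]. The class $J^\vee c_*[L]$ lies in $HH^*(A,A^\vee)$, so it is a morphism $A\to A^\vee[-n]$ in the derived category of bimodules. On cohomology this morphism is $H$-linear and sends $1$ to $e_*c_*[L]=[L]$. It is therefore an isomorphism by Poincaré duality. By Section 3.1, it identifies $\mathfrak h(A)$ with the space of symbols of cocycles in $F^1C^*(A,A^\vee)$.

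Let $b\in H_*(\mathcal LL)$. Since $c^*\delta=0$, replacing $b$ by $b-c_*e_*b$ does not change $D_b$. We may thus assume $e_*b=0$. Then $J^\vee b$ restricts to zero on the cohomology of the subcomplex $A\subset C_*(A)$. It is therefore represented by a cocycle $\varphi\in F^1C^*(A,A^\vee)$. By (5), the symbol of $\varphi$ takes $\alpha$ to the functional
$$\beta\ \mapsto\ \pm\varphi(\beta[\alpha]+a)=\pm\langle\delta\alpha\cdot e^*\beta,\,b\rangle=\pm\int D_b(\alpha)\beta .$$
This proves the first claim.

If $L$ is simply connected, then $H_*(\mathcal LL)$ has finite type and $J^\vee$ is an isomorphism. The class of any cocycle in $F^1C^*(A,A^\vee)$ is then $J^\vee b$ for some $b$ with $e_*b=0$. The same calculation identifies its symbol. ∎

### 3.4. Proof of Theorem 1

Suppose that $L$ is string point-invertible. By Lemma 1(a) and Proposition 2, the algebra $H$ is $\mathfrak h(A)$-simple. Theorem 3 shows that $H$ is elementary and $A$ is formal.

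Conversely, suppose that $L$ is simply connected, $H$ is elementary and $A$ is formal. Then every $\partial_i$ lies in $\mathfrak h(A)$. By Proposition 2 it agrees, up to signs, with some $D_{b_i}$. Now (3) gives (2). ∎

## 4. Covering spaces and the fundamental group

The proof of Theorem 2 requires three preliminary results.

### 4.1. Finite covers

**Lemma 4.** *Let $q:L'\to L$ be a connected regular cover whose degree $m$ is finite and invertible in $K$. Then $L$ is string point-invertible if and only if $L'$ is string point-invertible and $q^*$ is an isomorphism on cohomology.*

*Proof.* If $q^*$ is an isomorphism, then (1) identifies $D_{(\mathcal Lq)_*b'}$ with $mD_{b'}$. This proves sufficiency.

For necessity, we first lift the derivations $D_b$. Let $\psi:\mathcal LL\to\mathcal LL$ send a loop to its $m$-fold iterate. We have $e\psi=e$ and $\psi^*\delta=m\delta$, so $D_{\psi_*b}=mD_b$. The image of $\psi$ lies in the union $\mathcal L^0$ of the components consisting of loops with closed lifts to $L'$. We may therefore assume $b\in H_*(\mathcal L^0)$.

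The cover $\mathcal LL'\to\mathcal L^0$ is the pullback of $q$ along $e$. Let $b'$ be the transfer of $b$, and write $q_!$ for the transfer in cohomology. The projection formula gives
$$\int_{L'}D_{b'}(q^*\alpha)\,\beta'=\langle\delta\alpha\cdot e^*q_!\beta',\,b\rangle=\int_{L'}q^*(D_b\alpha)\,\beta' .$$
Thus $D_{b'}q^*=q^*D_b$. Since $q^*$ is injective, (2) for $L$ implies (2) for $L'$.

It remains to prove that $q^*$ is onto. Regard $H$ as a subalgebra of $H'=H^*(L')$, and choose a relation (2) with $N$ minimal. Every composite over a proper subsequence then sends $\omega$ into $\mathfrak m$. For $z\in H'$ of positive degree we have $\omega z=0$. Apply $D_{b_N'}\cdots D_{b_1'}$ to this equation and expand by the Leibniz rule. One term is $z$, and all the others lie in $\mathfrak mH'$. Hence $H'=K+\mathfrak mH'$, and $H'=H$ by induction on the degree. ∎

### 4.2. Transitivity

**Lemma 5.** *If $p=0$ and $L$ is string point-invertible, then $\mathfrak d(L)=\operatorname{Der}(H)$.*

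*Proof.* Let $\mathcal N=\ker e_*$. This is an ideal for the loop product. We claim that $\{\mathcal N,\mathcal N\}\subset\mathcal N$. By the Batalin–Vilkovisky identity, it suffices to show $\Delta(a\bullet b)\in\mathcal N$ for $a,b\in\mathcal N$. For $\alpha\in H$,
$$\langle\alpha,\,e_*\Delta(a\bullet b)\rangle=\pm\langle1,\ e_*(\delta\alpha\cap(a\bullet b))\rangle .$$
The right side vanishes, because $\delta\alpha\cap(a\bullet b)\in\mathcal N$ by Proposition 1. This proves the claim.

Identify $H_*(L)$ with $H$ and put $Q_a=e_*\{a,c_*(-)\}$. This is a derivation of $H$ which agrees with $D_a$ up to a sign in each degree. It vanishes for $a\in\operatorname{im}c_*$. The claim and the Jacobi identity give $[Q_a,Q_b]=Q_{\{a,b\}}$ for $a,b\in\mathcal N$. So the $Q_a$ span a Lie superalgebra $\mathfrak q$.

By Theorem 1, $H$ is an exterior algebra on $r$ odd generators. Let $\mathfrak q_0$ be the subalgebra of those $Q\in\mathfrak q$ with $\varepsilon Q=0$. The quotient $\mathfrak q/\mathfrak q_0$ embeds in $(\mathfrak m/\mathfrak m^2)^\vee$. It has a basis represented by odd elements $Q_1,\dots,Q_s$, with $s\le r$.

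By the Poincaré–Birkhoff–Witt theorem, $U(\mathfrak q)$ is spanned by $\mathfrak q_0U(\mathfrak q)$ and the products $Q_{i_1}\cdots Q_{i_j}$ with $i_1<\dots<i_j$. By (2), one of these products satisfies $\varepsilon Q_{i_1}\cdots Q_{i_j}(\omega)\ne0$. As $\omega\in\mathfrak m^r$, this requires $j\ge r$. Hence $s=r$, and the functionals $\varepsilon D_b$ span $(\mathfrak m/\mathfrak m^2)^\vee$. Nakayama's lemma, applied to the free $H$-module $\operatorname{Der}(H)$, finishes the proof. ∎

### 4.3. Free abelian fundamental groups

**Lemma 6.** *Let $p=0$. Suppose that $H$ is an exterior algebra on odd generators, and that $\pi_1(L)=\mathbb Z^k$ acts trivially on $H_*(\widetilde L)$. Then $H\to H^*(\widetilde L)$ is onto, and $L$ is string point-invertible.*

*Proof.* We may take $K=\mathbb Q$. Choose generators $x_i$ of $H$ such that those of degree one form an integral basis of $H^1$. They define a map
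$$f:\ L\to X=T^k\times\prod_{|x_i|>1}K(\mathbb Q,|x_i|),$$
which is an isomorphism on $\pi_1$ and on rational homology. Both spaces fibre over $T^k$, up to homotopy, with trivial monodromy on the homology of the fibre. Zeeman's comparison theorem [Z] shows that $\widetilde L\to\widetilde X$ is a rational homology equivalence. This proves the first assertion.

It also follows that $\Omega f$ is a rational homology equivalence, and that $f$ is an isomorphism on homology with any local system of rational vector spaces. By the Serre spectral sequence of $e$, the map $\mathcal Lf$ is a rational homology equivalence.

Now $\mathcal LX\simeq X\times\Omega X$ over $X$, so $H^*(\mathcal LX)$ is a free $H$-module. Modulo $\mathfrak m$, the $\delta x_i$ become the suspensions of the $x_i$ in $H^*(\Omega X)$, and these are linearly independent. Hence the $\delta x_i$ are linearly independent over $H$, and Lemma 1(b) applies. ∎

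### 4.4. Proof of Theorem 2

Assume (i)–(iii), and choose a finite regular cover $L'$ with fundamental group $\mathbb Z^k$. By (iii), this group acts trivially on $H_*(\widetilde L)$. The Leray–Hirsch theorem for $\widetilde L\to L'\to T^k$ shows that $H^*(L')$ is generated by $H^1(L')$ and the image of $H$. By (ii), the injection $H^1(L)\to H^1(L')$ is onto. Therefore $H\cong H^*(L')$, and $L$ is string point-invertible by Lemmas 6 and 4.

Conversely, let $L$ be string point-invertible. Condition (i) follows from Theorem 1. We prove the other two in three steps.

**Step 1.** *The group $\pi=\pi_1(L)$ is virtually abelian.*

Let $\pi^f\subset\pi$ be the normal subgroup of elements with finitely many conjugates, and let $q:L^f\to L$ be the corresponding cover. Let $\mathcal L^0\subset\mathcal LL$ be the union of the components of classes in $\pi^f$.

On the component of an element $g\notin\pi^f$, the map $e$ lifts to the cover defined by the centralizer of $g$. That cover is noncompact, so $e^*\omega=0$ on this component. For $b$ supported there, (1) gives $\varepsilon D_b=0$. By Lemma 5 and Nakayama's lemma, $\operatorname{Der}(H)$ is thus generated over $H$ by the $D_b$ with $b\in H_*(\mathcal L^0)$.

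We claim that these derivations preserve $I=\ker q^*$. Consider the local system $M=K[\pi/\pi^f]$. By Poincaré duality, every class in $H_*(L^f)=H_*(L;M)$ has the form $\beta\cap[L]$ with $\beta\in H^*(L;M)$. Let $\bar\beta\in H$ be the image of $\beta$ under the augmentation $M\to K$. Then
$$\langle q^*D_b\alpha,\ \beta\cap[L]\rangle=\pm\int D_b(\alpha)\bar\beta=\pm\langle\delta\alpha,\ e^*\bar\beta\cap b\rangle .$$
The class $e^*\bar\beta\cap b$ is the image of
$$e^*\beta\cap b\in H_*(\mathcal L^0;e^*M)=H_*(\mathcal LL^f).$$
If $\alpha\in I$, then $\delta\alpha$ pulls back to $\delta q^*\alpha=0$ on $\mathcal LL^f$. The pairing therefore vanishes, which proves the claim.

By Lemma 1(a), $I=0$. In particular $q^*\omega\ne0$, so $L^f$ is compact and $\pi^f$ has finite index. The group $\pi^f$ is then finitely generated. Its centre is the intersection of the centralizers of finitely many generators, so it too has finite index.

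**Step 2.** *Condition* (ii) *holds.*

By Step 1 there is a finite regular cover $L'$ with fundamental group $\mathbb Z^k$, for some $k$. By Lemma 4, $L'$ is string point-invertible and $H^*(L')=H$. Hence $k=b_1(L)$.

**Step 3.** *Condition* (iii) *holds.*

Call $g\in\mathbb Z^k$ *good* if $[L']=e_*b$ for some class $b$ on the component $\mathcal L_g\subset\mathcal LL'$ of $g$. Let $0\ne x\in H^1(L')$. By Lemma 5, some $b\in H_n(\mathcal LL')$ satisfies $D_bx=1$. On $\mathcal L_g$ the class $\delta x$ is the constant $\pm x(g)$. Formula (1) now shows that $x(g)\ne0$ for some good $g$. Thus the good elements generate a subgroup of finite index.

A good element acts trivially on $H_*(\widetilde L)$. To see this, pull back the universal cover along $e:\mathcal L_g\to L'$. The result is the space $\mathcal P_g$ of paths $\gamma$ in $\widetilde L$ with $\gamma(1)=g\gamma(0)$. For $\beta\in H^*(L';K[\mathbb Z^k])$ and $b$ with $e_*b=[L']$, we have
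$$e_*(e^*\beta\cap b)=\beta\cap[L'].$$
By Poincaré duality, evaluation at $0$ therefore maps $H_*(\mathcal P_g)$ onto $H_*(\widetilde L)$. This map is homotopic to evaluation at $1$, which is its composite with $g$. Hence $g_*=\mathrm{id}$.

Choose $m\ge1$ such that $m\mathbb Z^k$ lies in the subgroup generated by the good elements. The corresponding cover $L''$ is regular over $L$, so $H^*(L'')=H$ by Lemma 4. Lemma 6, applied to $L''$, gives (iii). ∎

## 5. Examples

### 5.1. Compact Lie groups

The following result extends the characteristic zero case treated in [Sh] to all fields.

**Corollary 1.** *A simply connected compact Lie group $G$ is string point-invertible over a field of characteristic $p>0$ if and only if $H^*(G;\mathbb Z)$ has no $p$-torsion.*

*Proof.* By Borel [Bo], the absence of $p$-torsion is equivalent to $H=H^*(G;K)$ being an exterior algebra on odd generators.

Suppose that $G$ is string point-invertible. By Theorem 1, $H$ is elementary and $C^*(G)$ is formal. The Eilenberg–Moore theorem then gives $H^*(\Omega G)\cong\operatorname{Tor}^H(K,K)$. This has a nonzero class of degree $|x|-1$ for each generator $x$. By Bott [Bt], $H^*(\Omega G)$ is concentrated in even degrees. Hence all generators are odd.

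Conversely, suppose that $H$ is exterior on odd generators $x_i$. Then $\operatorname{Tor}^H(K,K)$ is concentrated in even total degrees, and the Eilenberg–Moore spectral sequence collapses. The suspensions of the $x_i$ are therefore linearly independent. Since $\mathcal LG=G\times\Omega G$, the $\delta x_i$ are linearly independent over $H$. Now apply Lemma 1(b). ∎

For instance, by [MT],
$$H^*(F_4;\mathbb F_3)=\mathbb F_3[x_8]/(x_8^3)\otimes\Lambda(x_3,x_7,x_{11},x_{15}).$$
This algebra is elementary, but $F_4$ is not string point-invertible over $\mathbb F_3$. So the formality condition in Theorem 1 is not redundant.

### 5.2. Rational homology spheres

Let $L$ be an oriented rational homology sphere of odd dimension $n\ge3$. By Theorem 2, $L$ is string point-invertible over $\mathbb Q$ exactly when its universal cover is a closed rational homology sphere. Thus the Wu manifold $SU(3)/SO(3)$ and the odd-dimensional spherical space forms are string point-invertible over $\mathbb Q$, while hyperbolic homology spheres are not. The latter show that the converse in Theorem 1 needs a hypothesis on the fundamental group.

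### 5.3. Remark

For $p>0$, Theorem 1 and Lemma 4 together classify the string point-invertible manifolds whose fundamental group is finite of order prime to $p$. For other fundamental groups in positive characteristic, we have proved only the necessary conditions of Theorem 1. The argument of Section 4 does not extend directly, since Lemma 4 divides by the degree of the cover and Lemma 5 uses that all generators are odd.
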